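# Noetherian and excellent completions of Witt vectors for arbitrary compact families of Gauss norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya proved that the rings $A^r_{L,E}$ and $B^{[s,r]}_{L,E}$ ($s>0$) underlying the Fargues–Fontaine curve are strongly noetherian, and left open the case of $B^{[0,r]}_{L,E}$. We prove that the completion of a polynomial or Laurent polynomial ring over bounded Witt vectors for *any compact family* of Gauss norms is noetherian, regular and excellent. In particular, $B^{[0,r]}_{L,E}$ is strongly noetherian. The main tool is a division theorem whose bounds hold for all norms of the family at once. It also shows that, over any nonarchimedean field, the Laurent series converging on an arbitrary compact convex set of log-radii form a noetherian ring.

## 1. Introduction

Let $E$ be a complete discretely valued field with residue field $\mathbb F_q$ of characteristic $p$, and let $\varpi$ be a uniformizer. Let $L\supset\mathbb F_q$ be a perfect field, complete for a nonarchimedean absolute value, which may be trivial. Write $W(\cdot)_E$ for the ramified Witt vectors, so that $W(L)_E=L[[\varpi]]$ if $\operatorname{char}E=p$. Let $A_{L,E}\subset W(L)_E$ be the ring of series $\sum_{i\ge0}[a_i]\varpi^i$ with $|a_i|$ bounded. For $t\ge0$ put
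$$\lambda_t\Big(\sum [a_i]\varpi^i\Big)=\max_{a_i\ne0}p^{-i}|a_i|^t .$$
The ring $A^r_{L,E}$ is the completion of $A_{L,E}$ for $\lambda_r$. The ring $B^{[s,r]}_{L,E}$ is the completion of $A_{L,E}[1/\varpi]$ for $\max\{\lambda_s,\lambda_r\}$.

### Previous results

Kedlaya [Ked, Theorems 3.2 and 4.10] proved that the weighted Tate algebras over $A^r_{L,E}$ and $B^{[s,r]}_{L,E}$ are noetherian when $0<s\le r$. Wear [Wea] proved regularity and excellence results in the same setting. Kedlaya and Mikami [KM] proved a relative Nullstellensatz for these rings, which also repairs a step in [Wea].

The case $s=0$ is left open in [Ked, Remark 4.12]. The ring $B^{[0,r]}_{L,E}=A^r_{L,E}[1/\varpi]$ is noetherian, but the map $A^r_{L,E}\to B^{[0,r]}_{L,E}$ is not continuous when $L$ is nontrivially valued. No general principle applies, because a noetherian Banach ring need not be strongly noetherian [FGK, §8.3].

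Over a nonarchimedean field, the Laurent series converging on a *rational polytope* of log-radii form an affinoid algebra, hence a noetherian ring [EKL, Rab]. Ideals generated by *polynomials* have finite Gröbner bases valid for all radii [CVV, VV].

### New results

Put $\mathcal A=A_{L,E}[X_1,\dots,X_n]$ and $X_0=\varpi$. For $S\subset\{0,\dots,n\}$, each element of $\mathcal A[X_i^{-1}:i\in S]$ has a unique expansion $\sum_\nu[a_\nu]X^\nu$. Let
$$\Omega=\{u=(t,w_0,\dots,w_n)\in\mathbb R^{n+2}: t\ge0,\ w_0<0\}.$$
Each $u\in\Omega$ defines a Gauss norm
$$\Big\|\sum[a_\nu]X^\nu\Big\|_u=\max_{a_\nu\ne0}|a_\nu|^t e^{\langle w,\nu\rangle}.$$
It is multiplicative, being a power of a weighted Gauss extension of some $\lambda_{t'}$ [Ked, Lemma 2.3]. For a nonempty compact set $P\subset\Omega$, let $R_P^S$ be the completion of $\mathcal A[X_i^{-1}:i\in S]$ for $\|\cdot\|_P=\sup_{u\in P}\|\cdot\|_u$. Put $R_P=R_P^\emptyset$. Finite free modules carry the maximum norms.

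**Theorem A.** *For every nonempty compact $P\subset\Omega$ and every $S$, the ring $R^S_P$ is a noetherian, regular, excellent domain.*

**Theorem B (uniform division).** *Let $P$ be compact and convex, and let $N\subset (R_P^S)^b$ be any submodule. There are $f_1,\dots,f_k\in N$ and $M>0$ such that every $y\in N$ can be written as $y=\sum x_if_i$, with $x_i\in R^S_P$ and*
$$\|x_i\|_u\le M\|y\|_u\qquad\text{for all }u\in P\text{ simultaneously.}$$

A weighted Tate algebra over $R^S_P$ is again a ring of this kind: replace $P$ by $P\times\{(\log\rho_j)_j\}$. Kedlaya's rings arise when $P$ is a point, or a segment parallel to the $t$-axis, lying in $\{t>0\}$. Taking $P=[s,r]\times\{(-\log p,\log\rho_1,\dots,\log\rho_n)\}$ and $S=\{0\}$ gives the following.

**Corollary C.** *For all $0\le s\le r<\infty$ and all $\rho_j>0$, the ring $B^{[s,r]}_{L,E}\{T_1/\rho_1,\dots,T_n/\rho_n\}$ is noetherian, regular and excellent. In particular, $B^{[0,r]}_{L,E}$ is strongly noetherian.*

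The proof of Theorem B also works without Witt vectors.

**Theorem D.** *Let $K$ be any complete nonarchimedean field, and let $P\subset[0,\infty)\times\mathbb R^{n+1}$ be nonempty, compact and convex. The completion of $K[X_0,\dots,X_n][X_i^{-1}:i\in S]$ for $\|\cdot\|_P$ is noetherian and satisfies Theorem B.*

These rings need not be affinoid. For example, take $t=1$, invert all variables, and let $w$ range over a Euclidean unit ball of dimension at least $2$. Then $X^\nu$ has spectral norm $e^{|\nu|_2}$. So the spectral norm is not the maximum of finitely many multiplicative seminorms, as it is for an affinoid algebra.

To my knowledge, the case $s=0$ of Corollary C, Theorems A and D for general $P$, and Theorem B are new. Our proof of noetherianity does not use the results of [Ked] on Tate algebras. It therefore also gives a direct Gröbner basis proof for $B^{[s,r]}_{L,E}$, as asked for in [Ked, Remark 4.11].

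### Method and credits

We treat $\varpi$ as one more variable, up to a small error. The use of Gröbner bases with errors follows [Ked]. Homogenization and polyhedral regions of constant leading monomials come from the theory of Gröbner fans and complexes; see [MS, CVV]. The main new step is in §3: a division algorithm that converges for one norm is shown to converge on a polyhedral piece of $P$, up to the boundary of $P$. In §4 we glue by the approximation method of Cartan and Kiehl. In §5 we use Jacobian criteria, as do Matsumura [Mat1, §40] and Wear.

## 2. Preliminaries

A *body* is a nonempty compact convex subset of $\Omega$, of any dimension. For $y\neq0$ the function $u\mapsto\log\|y\|_u$ is convex. So $\|\cdot\|_P$ is unchanged when $P$ is replaced by its convex hull, and it suffices to consider bodies. We take $S=\emptyset$ until the end of §4.

Let $G=L[X_0,\dots,X_n]$ be the ordinary polynomial ring. Define $\|\cdot\|_u$ on $G$ by the same formula, for all $u\in[0,\infty)\times\mathbb R^{n+1}$. For $g=\sum a_\nu X^\nu\in G$ put $[g]=\sum[a_\nu]X^\nu\in\mathcal A$. Then $\|[g]\|_u=\|g\|_u$. The set $[G]$ is dense in every $R_P$, because the expansion of an element of $\mathcal A$ converges in $R_P$.

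For finitely many $a_j\in L$ we have $\sum[a_j]=[\sum a_j]+\sum_{i\ge1}[c_i]\varpi^i$ with $|c_i|\le\max|a_j|$. (Divide by the largest $[a_j]$ to work in $W(\mathfrak o_L)_E$.) Hence, for finitely many $x_j,y_j\in G$,
$$\Big\|\sum_j[x_j][y_j]-\Big[\sum_jx_jy_j\Big]\Big\|_u\le e^{w_0}\max_j\|x_j\|_u\|y_j\|_u. \tag{1}$$

For Theorem D, take $L=K$, $\mathcal A=G$, $[g]=g$ and $\Omega=[0,\infty)\times\mathbb R^{n+1}$, and replace the error factor $e^{w_0}$ by $0$. Sections 2–4 then apply without change.

**Lemma 2.1.** *Let $P$ be a body and $0\ne y\in R_P^b$.*

1. *The function $u\mapsto\|y\|_u$ on $P$ is continuous, strictly positive and log-convex.*
2. *For $0<\epsilon<1$ there is $\bar y\in G^b$ with $\|y-[\bar y]\|_u\le\epsilon\|y\|_u$ on $P$. In particular $\|\bar y\|_u=\|y\|_u$ on $P$.*
3. *If $b=1$, then $y$ is a convergent sum of terms $\tau=[a]X^\nu$, each satisfying $\|\tau\|_u\le\|y\|_u$ on $P$.*

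*Proof.* Continuity and the inequality $\|y\|_{(1-s)v+su}\le\|y\|_v^{1-s}\|y\|_u^s$ hold on $[G]^b$ and pass to uniform limits. If $\|y\|_v=0$, letting $s\to1$ gives $\|y\|_u=0$ for all $u\in P$, so $y=0$. This proves (1). Part (2) follows from density and $\min_P\|y\|_u>0$. Iterating (2) gives (3). ∎

The same proof works for $R_P^S$. In particular, $R^S_P\to R^S_Q$ is injective for bodies $Q\subset P$. Taking $Q$ to be a point shows that $R_P^S$ is a domain.

Given a family $f=(f_1,\dots,f_k)$ in $N\subset R_P^b$, write $\phi(x)=\sum x_if_i$. For a body $Q\subset P$, let $\mathrm{Syz}_Q$ be the kernel of $\phi\colon R_Q^k\to R_Q^b$, and let $NR_Q\subset R_Q^b$ be the submodule generated by $N$. We say that $f$ *uniformly generates* $N$ if it satisfies the conclusion of Theorem B for some $M$. This property survives adding elements of $N$ to $f$.

**Lemma 2.2.** *Let $Q\subset P$ be bodies.*

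1. *Suppose every $y\in N$ equals $\phi(x)$ for some $x\in R_Q^k$ with $\|x\|_u\le M\|y\|_u$ on $Q$. Then $f$ uniformly generates $NR_Q$. In particular, uniform generation passes to smaller bodies.*
2. *If $f$ uniformly generates $N$, then $\mathrm{Syz}_P$ is dense in $\mathrm{Syz}_Q$.*

*Proof.* (1) We have $NR_Q=\phi(R_Q^k)$. Let $y=\phi(x)\ne0$. By Lemma 2.1(1), we can choose $x'\in\mathcal A^k$ so close to $x$ that $\|x-x'\|_u\le M\|y\|_u$ and $\|\phi(x')\|_u\le\|y\|_u$ on $Q$. Since $\phi(x')\in N$, it equals $\phi(x'')$ with $\|x''\|_u\le M\|y\|_u$ on $Q$. Then $y=\phi(x''+x-x')$.

(2) Let $x\in\mathrm{Syz}_Q$, and choose $x'\in\mathcal A^k$ close to $x$ on $Q$. Then $\phi(x')=\phi(x'-x)$ is small on $Q$. Write $\phi(x')=\phi(x'')$ with $x''\in R_P^k$ and $\|x''\|_u\le M\|\phi(x')\|_u$ on $P$. Then $x'-x''\in\mathrm{Syz}_P$ is close to $x$ on $Q$. ∎

## 3. Local division

A *polyhedron* is a finite intersection of closed affine half-spaces.

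**Proposition 3.1.** *Let $P$ be a body and $N\subset R_P^b$ a submodule. There are finitely many polyhedra $\Pi_j$ covering $P$, each meeting $P$, and a finite family in $N$ that uniformly generates each $NR_{P\cap\Pi_j}$.*

*Proof.* Assume $N\ne0$. Call a nonempty set $P\cap\Pi$, with $\Pi$ a polyhedron, *good* if some finite family in $N$ uniformly generates $NR_{P\cap\Pi}$. If no finite collection of good sets covered $P$, their complements would all belong to one ultrafilter on $P$. So it suffices to show that every ultrafilter $\mathcal U$ on $P$ contains a good set. Let $v\in P$ be the limit of $\mathcal U$.

**Step 1: leading monomials.** A *form of degree $d$* is an element of $L[X_0,\dots,X_n,Z]^b$ whose entries are homogeneous of degree $d$. Setting $Z=1$ identifies these with the elements of $G^b$ of degree at most $d$. We define $\|g\|_u$ and $[g]$ for forms through this identification.

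A *monomial* of this module is an ordinary monomial $\mu$ times a standard basis vector. Fix a total order on these monomials that is compatible with multiplication by $\mu$. For a form $g\ne0$, let $\operatorname{lm}_u(g)$ be the largest monomial whose term in $g$ has norm $\|g\|_u$.

Forms $h_j$ of one degree with distinct $\operatorname{lm}_u(h_j)$ are orthogonal:
$$\Big\|\sum c_jh_j\Big\|_u=\max_j\|c_jh_j\|_u\qquad(c_j\in L).$$
To see this, among the $j$ attaining the maximum choose the one with the largest leading monomial $m$. Every other summand has a strictly smaller term at $m$, so this term does not cancel.

For fixed $g$, the function $u\mapsto\operatorname{lm}_u(g)$ takes finitely many values. It is therefore constant on a member of $\mathcal U$. Call that value $\operatorname{lm}_{\mathcal U}(g)$. Put
$$\mathcal I=\{\text{forms }g:\ \|f-[g]\|_v<\|g\|_v\text{ for some }f\in N\},\qquad U=\{\operatorname{lm}_{\mathcal U}(g):g\in\mathcal I\}.$$
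Both sets are stable under multiplication by ordinary monomials. By Dickson's lemma there are $g_1,\dots,g_k\in\mathcal I$ such that $U$ is the set of multiples of the monomials $m_i=\operatorname{lm}_{\mathcal U}(g_i)$. Choose $f_i\in N$ with $\|f_i-[g_i]\|_v<\|g_i\|_v$.

Let
$$\sigma=\{u\in[0,\infty)\times\mathbb R^{n+1}:\ \operatorname{lm}_u(g_i)=m_i\text{ for all }i\}.$$
This set is defined by finitely many strict or weak linear inequalities, and $\sigma\cap P\in\mathcal U$. So its closure $\Sigma$ is a polyhedron containing $v$. Note that $\Sigma$ need not be contained in $P$.

**Step 2: division of forms.** Fix $d$. For each $m\in U$ of degree $d$, choose one factorization $m=\mu m_i$. Consider the corresponding forms $\mu g_i$, together with the monomials of degree $d$ outside $U$. For each $u\in\sigma$, every monomial of degree $d$ is the leading monomial of exactly one of these. So they form a basis of the forms of degree $d$. This basis is orthogonal for all $u\in\sigma$, and by continuity for all $u\in\Sigma$.

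Expansion in this basis gives $L$-linear maps $\operatorname{quo}_{d,i}$ and $\operatorname{rem}_d$ with
$$g=\sum_i\operatorname{quo}_{d,i}(g)\,g_i+\operatorname{rem}_d(g).$$
No monomial of $\operatorname{rem}_d(g)$ lies in $U$, and
$$\|\operatorname{quo}_{d,i}(g)\|_u\|g_i\|_u\le\|g\|_u,\qquad\|\operatorname{rem}_d(g)\|_u\le\|g\|_u\qquad(u\in\Sigma). \tag{2}$$

**Step 3: the algorithm.** Choose $\epsilon\in(0,1)$ and a small closed cube $\Delta$ centred at $v$ such that:

- $e^{w_0}\le\epsilon$ and $\|f_i-[g_i]\|_u\le\epsilon\|g_i\|_u$ for $u\in P\cap\Delta$;
- $2u-v\in\Sigma$ for $u\in\Sigma\cap\Delta$.

The first condition can be met by continuity. The second can be met because each inequality defining $\Sigma$ is either strict at $v$ or an equality at $v$. Put $Q=P\cap\Sigma\cap\Delta$. Then $v\in Q$ and $Q\in\mathcal U$. We show that $Q$ is good.

Let $y=y_0\in N$. We construct $y_j\in N$ recursively, stopping if $y_j=0$. By Lemma 2.1(2), choose $\bar y_j\in G^b$ with $\|y_j-[\bar y_j]\|_u\le\epsilon\|y_j\|_u$ on $P$. Regard $\bar y_j$ as a form of some degree $d_j$, and put
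$$x_{j,i}=\operatorname{quo}_{d_j,i}(\bar y_j),\qquad z_j=\operatorname{rem}_{d_j}(\bar y_j),\qquad y_{j+1}=y_j-\sum_i[x_{j,i}]f_i.$$
Then
$$y_{j+1}-[z_j]=(y_j-[\bar y_j])+\Big([\bar y_j]-\sum_i[x_{j,i}][g_i]-[z_j]\Big)+\sum_i[x_{j,i}]([g_i]-f_i).$$
By (1) and (2), for $u\in Q$ we obtain
$$\|y_{j+1}-[z_j]\|_u\le\epsilon\|y_j\|_u,\qquad \|y_{j+1}\|_u\le\|y_j\|_u. \tag{3}$$
Applying (1) once more gives, in $G^b$,
$$\|\bar y_{j+1}-z_j\|_u\le\epsilon\|y_j\|_u\qquad(u\in Q). \tag{4}$$

If $\|z_j\|_v>\epsilon\|y_j\|_v$, then (3) shows that $z_j\in\mathcal I$. This is impossible, since no monomial of $z_j$ lies in $U$. Hence $\|y_{j+1}\|_v\le\epsilon\|y_j\|_v$, and so
$$\|y_j\|_v\le\epsilon^j\|y\|_v. \tag{5}$$

**Step 4: convergence on all of $Q$.** We claim that every term $\tau$ of every $\bar y_j$ satisfies at least one of these bounds:

- (i) $\|\tau\|_u\le\epsilon\|y\|_u$ for all $u\in Q$;
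- (ii) $\|\tau\|_u\le\|\bar y_0\|_u$ for all $u\in\Sigma$.

For $j=0$, every term satisfies (ii). Assume the claim for $j$. Partition the terms to write $\bar y_j=y'+y''$, where $y'$ satisfies (i) and $y''$ satisfies (ii). Then
$$\bar y_{j+1}=\big(\operatorname{rem}_{d_j}(y')+\bar y_{j+1}-z_j\big)+\operatorname{rem}_{d_j}(y'').$$
By (2), (3) and (4), the first summand satisfies (i) and the second satisfies (ii). Each coefficient of the sum is bounded in absolute value by the corresponding coefficient of one of the summands. This proves the claim for $j+1$.

The logarithm of the norm of a single term is linear in $u$. So if a term $\tau$ of $\bar y_j$ satisfies (ii), then (5) gives, for $u\in Q$,
$$\|\tau\|_u^2=\|\tau\|_v\,\|\tau\|_{2u-v}\le\epsilon^j\,\|y\|_v\,\|\bar y_0\|_{2u-v}.$$
The right side tends to $0$ uniformly on $Q$, while $\|y\|_u$ is bounded below on $Q$. Thus for large $j$ every term of $\bar y_j$ satisfies (i), and $\|y_j\|_Q\le\epsilon\|y\|_Q$.

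The same argument applies to every tail of the sequence $(y_j)$. Hence $y_j\to0$ in $R_Q^b$. By (2) and (3), the sums $x_i=\sum_j[x_{j,i}]$ converge in $R_Q$, and
$$y=\sum_i x_if_i,\qquad \|x_i\|_u\|g_i\|_u\le\|y\|_u\quad(u\in Q).$$
By Lemma 2.2(1), $Q$ is good. ∎

## 4. Gluing

A hyperplane $H$ *cuts* a body $Q$ if $Q$ has points strictly on both sides of $H$. We then write $Q_1,Q_2$ for the two closed halves, and $Q_0=Q\cap H$. Note that $\dim Q_0<\dim Q$.

**Lemma 4.1.** *Suppose $H$ cuts $Q$.*

1. *Let $h\colon Q\to\mathbb R_{>0}$ be continuous and log-convex. If $y\in R_{Q_0}$ and $\|y\|_u\le h(u)$ on $Q_0$, then $y=y_1-y_2$ with $y_i\in R_{Q_i}$ and $\|y_i\|_u\le h(u)$ on $Q_i$.*
2. *Inside $R_{Q_0}$ we have $R_{Q_1}\cap R_{Q_2}=R_Q$.*

*Proof.* (1) For a term $\tau$, the function $\|\tau\|_u/h(u)$ is log-concave. The set on which it exceeds its maximum over $Q_0$ is convex and misses $Q_0$. It therefore misses $Q_1$ or $Q_2$. So we can assign to $\tau$ an index $i\in\{1,2\}$ with
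$$\max_{Q_i}\|\tau\|_u/h(u)=\max_{Q_0}\|\tau\|_u/h(u).$$
Expand $y$ as in Lemma 2.1(3). Since $h$ is bounded above and away from zero, the terms assigned to $i$ have a convergent sum in $R_{Q_i}$. This sum satisfies the required bound.

(2) Let $y$ lie in the intersection, and let $\eta>0$. Choose $a_i\in\mathcal A$ with $\|y-a_i\|_{Q_i}\le\eta$. Split the expansion of $a_1-a_2$ as above, with $h=\eta$. This gives $a_1-a_2=b_1-b_2$ with $b_i\in\mathcal A$ and $\|b_i\|_{Q_i}\le\eta$. The element $a_1-b_1=a_2-b_2$ of $\mathcal A$ is within $\eta$ of $y$ on both halves. As $\eta\to0$, these elements converge in $R_Q$ to $y$. ∎

**Lemma 4.2.** *Suppose $H$ cuts $Q$ and Theorem B holds for $R_{Q_0}$. Let $N\subset R_Q^b$, and let $f$ be a family in $N$ that uniformly generates both $NR_{Q_1}$ and $NR_{Q_2}$. Then $f$ uniformly generates $N$, and $N=NR_{Q_1}\cap NR_{Q_2}$.*

*Proof.* Let $s_1,\dots,s_l$ uniformly generate $\mathrm{Syz}_{Q_0}$, with constant $M_0$. By Lemma 2.2(2), there are $s_j^{(i)}\in\mathrm{Syz}_{Q_i}$ with $\|s_j-s_j^{(i)}\|_{Q_0}\le1/(2M_0)$, for $i=1,2$. Let $M_1$ bound all the norms $\|s_j^{(i)}\|_{Q_i}$.

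Let $h$ be as in Lemma 4.1, and let $s\in\mathrm{Syz}_{Q_0}$ be bounded by $h$ on $Q_0$. Write $s=\sum c_js_j$ with each $c_j$ bounded by $M_0h$. Split $c_j=c_j^{(1)}-c_j^{(2)}$ by Lemma 4.1(1). The syzygy $\sum_j c_j^{(i)}s_j^{(i)}$ is bounded by $M_0M_1h$ on $Q_i$. The error
$$s-\sum_j c_j^{(1)}s_j^{(1)}+\sum_j c_j^{(2)}s_j^{(2)}\in\mathrm{Syz}_{Q_0}$$
is bounded by $h/2$ on $Q_0$. Iterating and summing gives
$$s=s^{(1)}-s^{(2)},\qquad s^{(i)}\in\mathrm{Syz}_{Q_i},\qquad\|s^{(i)}\|_u\le M_0M_1h(u)\ \text{ on }Q_i. \tag{6}$$

Now let $0\ne y\in NR_{Q_1}\cap NR_{Q_2}$. By Lemma 4.1(2), $y\in R_Q^b$. Write $y=\phi(x^{(i)})$ over $R_{Q_i}$, with $x^{(i)}$ bounded by $h(u)=M\|y\|_u$, where $M$ does not depend on $y$. By Lemma 2.1(1), we may apply (6) to $s=x^{(1)}-x^{(2)}$ with this $h$. Then
$$x=x^{(1)}-s^{(1)}=x^{(2)}-s^{(2)}$$
lies in $R_Q^k$ by Lemma 4.1(2). It satisfies $\phi(x)=y$ and $\|x\|_u\le M\max(1,M_0M_1)\|y\|_u$ on $Q$. ∎

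**Lemma 4.3.** *Let finitely many polyhedra $\Pi_j$ cover a body $P$. Consider a property of bodies $Q\subset P$ that holds whenever $Q$ lies in some $\Pi_j$. Suppose it passes from $Q_1$ and $Q_2$ to $Q$ whenever a hyperplane cuts $Q$. Then it holds for $P$.*

*Proof.* Fix finitely many inequalities defining each $\Pi_j$. We induct on the number of their boundary hyperplanes that cut $Q$. If one of them cuts $Q$, both halves are cut by fewer, and we are done.

If none does, choose $\Pi_j$ containing a relative interior point of $Q$. If a defining inequality of $\Pi_j$ failed somewhere on $Q$, its hyperplane would cut $Q$. Hence $Q\subset\Pi_j$. ∎

**Proof of Theorems B and D.** First let $S=\emptyset$, and induct on $\dim P$. Take $f$ and the $\Pi_j$ from Proposition 3.1. Apply Lemma 4.3 to the property "$f$ uniformly generates $NR_Q$". Its first hypothesis holds by Lemma 2.2(1). Its second holds by Lemma 4.2, since $\dim Q_0<\dim P$; it is vacuous if $\dim P=0$.

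This proves Theorem B for $R_P$. In particular $R_P$ is noetherian. The bound in Theorem B also shows that every submodule of $R_P^b$ is complete, hence closed.

For general $S$, add variables $X_i'$ for $i\in S$. Let $P'$ be the image of $P$ under $u\mapsto u'=(u,(-w_i)_{i\in S})$. Sending $X_i'$ to $X_i^{-1}$ defines $\pi\colon R_{P'}\to R_P^S$, with $\|\pi(x)\|_u\le\|x\|_{u'}$. Every term lifts to a term with the same norm at every $u$. By Lemma 2.1(3), every $y$ therefore has a lift $y'$ with $\|y'\|_{u'}\le\|y\|_u$ on $P$. So uniform generators of $\pi^{-1}(N)$ map to uniform generators of $N$. ∎

We also have
$$R_P^S=R_{P'}/(X_iX_i'-1:i\in S). \tag{7}$$
Indeed, approximate $x\in\ker\pi$ by an element $a$ of the uncompleted ring. Then $\pi(a)$ is small, so its termwise lift $a'$ is small. The element $a-a'$ lies in the displayed ideal, which is closed.

**Corollary 4.4.** *For bodies $Q\subset P$, the map $R_P\to R_Q$ is flat. For every proper ideal $J\subset R_P$ there is $u\in P$ with $JR_{\{u\}}\ne R_{\{u\}}$.*

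*Proof.* Take uniform generators of an ideal $J$. The submodule $\mathrm{Syz}_P\cdot R_Q$ is closed, and it is dense in $\mathrm{Syz}_Q$ by Lemma 2.2(2). So it equals $\mathrm{Syz}_Q$. Hence $J\otimes_{R_P} R_Q\to R_Q$ is injective, which proves flatness.

Suppose $JR_{\{u\}}=R_{\{u\}}$ for all $u$. By density, for each $u$ there is $g\in J$ with $\|1-g\|_u<1$. This inequality persists on the intersection of $P$ with a small cube about $u$. So $1\in JR_Q$ for every body $Q\subset P$ in that cube. Finitely many such cubes cover $P$. Lemmas 4.2 and 4.3, applied to the property "$1\in JR_Q$", give $1\in J$. ∎

## 5. Regularity and excellence

The derivations $\partial_i=\partial/\partial X_i$, for $1\le i\le n$, extend continuously to $R_P$. We use the Jacobian criterion [Mat2, Theorem 30.4]: if $R$ is regular and $D_1,\dots,D_h$ are derivations of $R$, then $R/(f_1,\dots,f_h)$ is regular wherever $\det(D_if_j)$ is invertible. By this criterion and (7), it suffices to prove Theorem A for $S=\emptyset$.

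### 5.1. Characteristic $p$

If $\operatorname{char}E=p$, then $R_P$ is the completion of $L[X_0,\dots,X_n]$. Since $L$ is perfect, $R_P$ is free over its subring of $p$-th powers, with basis the $X^\nu$ for $0\le\nu_i<p$. By Kunz's theorems [Kun1, Kun2], a noetherian ring with finite flat Frobenius is regular and excellent.

From now on let $\operatorname{char}E=0$. The map $g\mapsto[g]$ induces a ring homomorphism from the completion of $L[X_1,\dots,X_n]$ for $\|\cdot\|_P$ to $R_P/\varpi$. It is surjective, by Lemma 2.1(3) and because $(\varpi)$ is closed. So $R_P/\varpi$ has finite Frobenius, and **$R_P/\varpi$ is excellent**.

### 5.2. Extending the field

Fix $u=(t,w)\in\Omega$. Let $F_0$ be the field $L$ with the absolute value $|\cdot|^t$, which is trivial if $t=0$. In this section, an *extension* means a complete perfect valued field extension.

For an extension $F$ of $F_0$, let $R(F)$ be the ring $R_{\{(1,w)\}}$ formed with $F$ in place of $L$. Let $A(F)\subset R(F)$ be the closure of $A_{F,E}$. Both are noetherian domains, and $R(F_0)=R_{\{u\}}$.

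**Lemma 5.1.** *For an extension $F'/F$, the map $R(F)\to R(F')$ is faithfully flat. If an ideal $J\subset R(F)$ satisfies $J\cap A(F)=0$, then $JR(F')\cap A(F')=0$.*

*Proof.* Consider an equation $\sum x_if_i=z$ with $f_i\in R(F)$, $x_i\in R(F')$ and $z\in A(F')$. The $x_i$ and $z$ are limits of elements $[g]$, where for $z$ we can take $g\in F'[X_0]$. The countably many coefficients involved generate a perfect $F$-subalgebra $D\subset F'$ of at most countable dimension. Let $R(D)$ and $A(D)$ be the closures of $[D[X_0,\dots,X_n]]$ and $[D[X_0]]$. They are subrings, because $W(D)_E$ is a subring of $W(F')_E$.

Fix $c$ with $e^{w_0}<c<1$. Since $F$ is complete, $D$ has an $F$-basis $\beta_0=1,\beta_1,\dots$ with
$$\Big|\sum a_j\beta_j\Big|\ge c\max|a_j\beta_j|\qquad(a_j\in F).$$
(Choose each $\beta_j$ at distance at least $c_j|\beta_j|$ from the span of its predecessors, where $c_j<1$ and $\prod c_j\ge c$.)

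Consider the space of sequences $y=(y_j)$ in $R(F)$ with $\|y_j\||\beta_j|\to0$, normed by the maximum of these numbers. Put $\Phi(y)=\sum y_j[\beta_j]\in R(D)$. Approximating the $y_j$ by elements $[\bar y_j]$ and using (1) gives
$$c\|y\|\le\|\Phi(y)\|\le\|y\|.$$
Conversely, given $x\in R(D)$, approximate it by some $[g]$ and expand $g$ in the basis $(\beta_j)$. By (1), this gives $y$ with $\|y\|\le c^{-1}\|x\|$ and $\|x-\Phi(y)\|\le c^{-1}e^{w_0}\|x\|$. Iterating shows that $\Phi$ is an $R(F)$-linear isomorphism onto $R(D)$. The same argument shows that elements of $A(D)$ have all their coordinates in $A(F)$.

Our equation thus splits into equations $\sum_i x_{i,j}f_i=z_j$ over $R(F)$, with $z_j\in A(F)$. If $z\ne0$, then some $z_j\ne0$, which proves the second assertion. If $z=1$, then $z_0=1$, so proper ideals stay proper.

If $z=0$, each $(x_{i,j})_i$ is a relation over $R(F)$. By Theorem B, it is a combination of finitely many fixed relations, with coefficients bounded by a fixed multiple of its norm. Multiplying by $[\beta_j]$ and summing expresses $(x_i)$ as an $R(F')$-combination of those relations. This proves flatness. ∎

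We recall some standard facts [FF, Chapter 2]. Let $C$ be a complete, algebraically closed, nontrivially valued field, with a map $\mathfrak o_E\to\mathfrak o_C$ under which $|\varpi|<1$. Its tilt $C^\flat$ is complete and algebraically closed. The map $\sharp\colon C^\flat\to C$ is surjective and preserves absolute values. There is a surjection $\theta\colon W(\mathfrak o_{C^\flat})_E\to\mathfrak o_C$ with $\theta([a])=a^\sharp$. Its kernel is generated by $\xi=\varpi-[a_0]$, for any $a_0$ with $a_0^\sharp=\theta(\varpi)$. If $\operatorname{char}C=p$, then $C^\flat=C$ and $\xi=\varpi$.

The next construction extends that of [Ked, Lemma 6.3].

**Lemma 5.2.** *For every proper ideal $J\subset R(F)$, there are a field $C$ as above, with $F'=C^\flat$ an extension of $F$, and a maximal ideal $\mathfrak n\supset J$ of $R(F')$ such that*
$$\widehat{R(F')}_{\mathfrak n}=V[[Y_1,\dots,Y_n]],\qquad\partial_i=\partial/\partial Y_i .$$
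*Here $V$ is the $\xi$-adic completion of $A(F')$. It is a discrete valuation ring of characteristic $0$, with uniformizer $\xi$ and residue field $C$.*

*Proof.* The ideal $J$ is closed. By [Ber, Theorem 1.2.1], there is a contractive homomorphism $\chi\colon R(F)\to C$ killing $J$, for some $C$ as above. Contractivity applied to $[a]$ and $[a^{-1}]$ gives $|\chi([a])|=|a|$. Hence $a\mapsto(\chi([a^{1/p^j}]))_j$ is an isometric embedding $F\to F'=C^\flat$.

Extend $\theta$ to a contractive map $R(F')\to C$ by $X_i\mapsto\chi(X_i)$. This map extends $\chi$. Let $\mathfrak n$ be its kernel. Choose $a_i$ with $a_i^\sharp=\chi(X_i)$, and put $Y_i=X_i-[a_i]$ for $i\ge1$.

Before completion, the kernel is $(\xi,Y_1,\dots,Y_n)$. Every element of $C$ has a Teichmüller preimage of the same norm, and ideals are closed. So the argument for (7) gives $\mathfrak n=(\xi,Y_1,\dots,Y_n)$ and $A(F')/\xi=C$. Finally, $|a_i|\le e^{w_i}$, so $R(F')$ is the weighted Tate algebra over $A(F')$ in the variables $Y_i$. The description of the completion follows. ∎

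Let $\mathfrak m$ be a maximal ideal of $R_P$. Corollary 4.4 and Lemmas 5.1 and 5.2 give, for some $u\in P$, flat maps
$$R_P\to R_{\{u\}}\to R(F')\to V[[Y]].$$
They commute with the $\partial_i$ and send $\mathfrak m$ into the maximal ideal. We call the composite a *chart at $\mathfrak m$*. Regularity descends along flat local maps [Mat2, Theorem 23.7], so **$R_P$ is regular**.

### 5.3. Jacobian primes

Let $R$ be a noetherian ring with derivations $\partial_1,\dots,\partial_n$. For a prime $\mathfrak p$ with residue field $\kappa(\mathfrak p)$, put
$$T_{\mathfrak p}=\Big\{a\in\kappa(\mathfrak p)^n:\ \sum a_i\,\partial_if=0\text{ in }\kappa(\mathfrak p)\text{ for all }f\in\mathfrak p\Big\}.$$
Call $\mathfrak p$ *Jacobian* if $\operatorname{char}\kappa(\mathfrak p)=0$ and $\dim T_{\mathfrak p}\le n-\operatorname{ht}\mathfrak p$. The arguments in the next lemma are classical.

**Lemma 5.3.**

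1. *Let $R\to R'$ be a flat map of noetherian rings commuting with the $\partial_i$. Let $\mathfrak P$ be a minimal prime over $\mathfrak pR'$. If $\mathfrak P$ is Jacobian, so is $\mathfrak p$.*
2. *Every prime of $V[[Y]]$ not containing $\xi$ is Jacobian. If $\operatorname{char}C=0$, every prime of $C[[Y]]$ is Jacobian.*
3. *Let $R$ be regular and $\mathfrak p$ Jacobian. Then $\operatorname{Spec}R/\mathfrak p$ has a nonempty regular open subset, and the generic formal fibres of its local rings are geometrically regular.*

*Proof.* (1) By flatness, $\mathfrak P$ lies over $\mathfrak p$ and has the same height. After clearing denominators, a vector of $T_{\mathfrak p}$ gives a derivation $D=\sum a_i\partial_i$ preserving $\mathfrak p$. It acts on the artinian local $\mathbb Q$-algebra $R'_{\mathfrak P}/\mathfrak pR'_{\mathfrak P}$. If $x^l=0$ there, with $l$ minimal, then $lx^{l-1}Dx=0$, so $Dx$ is not a unit. Thus $D$ preserves $\mathfrak P$. Therefore $T_{\mathfrak p}\otimes\kappa(\mathfrak P)\subset T_{\mathfrak P}$.

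(2) Let $\mathfrak P\not\ni\xi$ have height $h$. Complete $\xi$ to a system of parameters $\xi,y_1,\dots,y_{n-h}$ of $V[[Y]]/\mathfrak P$. This domain has characteristic $0$ and is finite over $V[[y_1,\dots,y_{n-h}]]$. So a continuous $V$-derivation of it is determined by its values on the $y_j$. Hence $\dim T_{\mathfrak P}\le n-h$. The proof over $C$ is the same, without $\xi$.

(3) Let $h=\operatorname{ht}\mathfrak p$. There are $f_1,\dots,f_h\in\mathfrak p$ with an $h\times h$ Jacobian minor $\delta\notin\mathfrak p$. They are independent in the cotangent space of $R_{\mathfrak p}$, so they generate $\mathfrak pR_{\mathfrak p}$. After multiplying $\delta$ by an element outside $\mathfrak p$, they generate $\mathfrak pR[1/\delta]$. Derivations extend to localizations and completions. By the Jacobian criterion, $(R/\mathfrak p)[1/\delta]$ is regular, and so is $(\widehat R_{\mathfrak q}/\mathfrak p\widehat R_{\mathfrak q})[1/\delta]$ for every prime $\mathfrak q\supset\mathfrak p$. In characteristic $0$, regular fibres are geometrically regular. ∎

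Call a prime of $R(F)$ *horizontal* if it meets $A(F)$ in $0$.

**Lemma 5.4.** *Every horizontal prime $\mathfrak p_0$ of $R(F_0)$ is Jacobian.*

*Proof.* Suppose not. We construct extensions $F_0\subset F_1\subset\cdots$ and horizontal, non-Jacobian primes $\mathfrak p_j\subset R(F_j)$, each minimal over $\mathfrak p_0R(F_j)$.

Given $\mathfrak p_j$, apply Lemma 5.2 to it to get $F_{j+1}$ and $\mathfrak n$. Choose a prime $\mathfrak q\subset\mathfrak n$ minimal over $\mathfrak p_jR(F_{j+1})$. If $\mathfrak q$ were horizontal, a minimal prime over $\mathfrak qV[[Y]]$ would not contain $\xi$. Then $\mathfrak q$ and $\mathfrak p_j$ would be Jacobian by Lemma 5.3. So $\mathfrak q$ is not horizontal.

On the other hand, $\mathfrak p_jR(F_{j+1})$ meets the domain $A(F_{j+1})$ in $0$, by Lemma 5.1. So one of its finitely many minimal primes is horizontal. Call it $\mathfrak p_{j+1}$. It is not Jacobian, by Lemma 5.3(1).

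By faithful flatness, contraction maps the minimal primes of $\mathfrak p_0R(F_{j+1})$ onto those of $\mathfrak p_0R(F_j)$. Both $\mathfrak q$ and $\mathfrak p_{j+1}$ map to $\mathfrak p_j$, so the number of minimal primes strictly increases with $j$. Let $F_\infty$ be the completion of $\bigcup F_j$. By faithful flatness again, $\mathfrak p_0R(F_\infty)$ has infinitely many minimal primes. This contradicts the fact that $R(F_\infty)$ is noetherian. ∎

For the remaining primes we use the following theorem of Fargues and Fontaine [FF, Chapters 2 and 3]. Let $L$ be nontrivially valued, with completed algebraic closure $\widetilde L$, and let $0<s<r$.

> **(FF)** Every maximal ideal of $B^{[s,r]}_{L,E}$ is generated by an irreducible primitive element $z\in W(\mathfrak o_L)_E$. In $W(\mathfrak o_{\widetilde L})_E$, such an element is a unit times a product of pairwise non-associate elements $\xi_l=\varpi-[a_l]$ with $0<|a_l|<1$. Each quotient $W(\mathfrak o_{\widetilde L})_E/\xi_l$ is a rank one valuation ring in which $\varpi$ is a nonzero nonunit.

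Consequently, every nonzero prime $\mathfrak a\not\ni\varpi$ of $A^r_{L,E}$ contains such a $z$. Indeed, $A^r_{L,E}$ is a principal ideal domain [Ked, Corollary 2.10]. A generator of $\mathfrak a$ has a slope in $(0,r]$, so it is a nonunit in $B^{[s,r]}_{L,E}$ for small $s$ [Ked, Lemma 4.8]. A maximal ideal containing it contracts to $\mathfrak a$.

**Lemma 5.5.** *For $z$ as in (FF), the ring $R_P/z$ is regular, and all its primes are Jacobian.*

*Proof.* The $\partial_i$ act on $R_P/z$, since they kill $z$. Take a chart at a maximal ideal $\mathfrak m\ni z$, passing through $u=(t,w)$. Then $\theta(z)=0$. Since $z\not\equiv0\pmod\varpi$, we have $\theta(\varpi)\ne0$, so $\operatorname{char}C=0$. Also $t>0$, since $z$ is a unit in $W(L)_E$. Thus $\widetilde L$ embeds in $F'$ over $L$.

The map $\theta$ kills some $\xi_l$. Its kernel on $W(\mathfrak o_{\widetilde L})_E$ is then exactly $(\xi_l)$, by the last sentence of (FF). So it kills only one of the factors. That factor generates $\ker\theta$ on $W(\mathfrak o_{F'})_E$, so $z$ is a uniformizer of $V$. The chart therefore induces a flat local map $(R_P/z)_{\mathfrak m}\to C[[Y]]$. Regularity descends along this map, and Lemma 5.3(1),(2) give the second assertion. ∎

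### 5.4. End of the proof of Theorem A

Let $\mathfrak p$ be a prime of $R_P$. If $\varpi\in\mathfrak p$, then $R_P/\mathfrak p$ is excellent by §5.1.

Suppose $\varpi\notin\mathfrak p$, so that $\operatorname{char}\kappa(\mathfrak p)=0$. By Corollary 4.4, we can choose $u\in P$ and a prime $\mathfrak p_0$ of $R_{\{u\}}=R(F_0)$ minimal over $\mathfrak pR_{\{u\}}$. It lies over $\mathfrak p$. There are two cases.

- If $\mathfrak p_0$ is horizontal, then $\mathfrak p$ is a Jacobian prime of the regular ring $R_P$, by Lemmas 5.4 and 5.3(1).
- Otherwise $\mathfrak p_0\cap A(F_0)$ is a nonzero prime not containing $\varpi$. Then $F_0$ is nontrivially valued, since otherwise $A(F_0)=W(L)_E$ has no such prime. So $A(F_0)=A^r_{L,E}$ with $r=-t\log p/w_0>0$, and $\mathfrak p$ contains an element $z$ as in (FF). By Lemma 5.5, $\mathfrak p/z$ is a Jacobian prime of the regular ring $R_P/z$.

In both cases the conclusions of Lemma 5.3(3) hold for $R_P/\mathfrak p$.

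It follows that all formal fibres of $R_P$ are geometrically regular. The ring is universally catenary because it is regular.

It remains to check condition J-2, the openness of regular loci in algebras of finite type. By [Mat1, Theorem 73], it suffices that each finite purely inseparable extension of each $\kappa(\mathfrak p)$ be the fraction field of a finite $R_P/\mathfrak p$-algebra with a nonempty regular open subset. If $\varpi\in\mathfrak p$, this follows from the excellence of $R_P/\mathfrak p$. If $\varpi\notin\mathfrak p$, the extension is trivial, and Lemma 5.3(3) applies. Hence $R_P$ is excellent. ∎
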